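\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The sign condition in overdetermined problems]{The sign condition in overdetermined problems for Hessian quotient equations in space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Serrin's problem for the quotient $\sigma_k/\sigma_l$ of $\nabla^2u+Kug$ in a space form of curvature $K$, without the usual hypothesis $Ku\geq0$. If $k-l\leq2$, we prove that the domain is a geodesic ball, with no assumption on its shape or on the sign or admissibility of $u$. If $k-l\geq3$, we prove the same under an inequality between the boundary constants, and we construct solutions on other domains when the inequality fails. On the hemisphere, this decides whether the sign hypothesis is needed for every Hessian quotient equation except the Monge--Amp\`ere equation.
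\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M^n(K),g)$ is the simply connected space form of curvature $K$ and dimension $n\geq2$, and $\Omega\subset M^n(K)$ is a bounded connected open set with $C^2$ boundary and outer unit normal $\nu$. When $K>0$, we require $\overline\Omega$ to lie in an open hemisphere. For $0\leq l<k\leq n$ and constants $a\in\R$, $c>0$, we study the problem
\begin{equation}\label{P}
\left\{
\begin{aligned}
&\frac{\sigma_k(\nabla^2u+Kug)}{\sigma_l(\nabla^2u+Kug)}=\frac{\binom nk}{\binom nl}&&\text{in }\overline\Omega,\\
&u=a,\quad u_\nu=c&&\text{on }\partial\Omega.
\end{aligned}
\right.
\end{equation}
A solution is a function $u\in C^3(\Omega)\cap C^2(\overline\Omega)$ satisfying \eqref{P}; in particular, the denominator has no zero in $\overline\Omega$. We do not assume that $u$ is $k$-admissible, so the equation need not be elliptic.

For the Laplacian in $\R^n$, Serrin \cite{Se} and Weinberger \cite{We} showed that only balls carry a solution. Versions in curved space forms are due to Molzon \cite{Mo}, Kumaresan and Prajapat \cite{KP}, Qiu and Xia \cite{QX}, and Ciraolo and Vezzoni \cite{CV}. The $k$-Hessian equation with $a=0$ was treated by Brandolini, Nitsch, Salani and Trombetti \cite{BNST} in $\R^n$ and by Gao, Jia and Yan \cite{GJY} in $\mathbb H^n$. Gao, Jia and Zhang \cite{GJZ} extended these results to quotients, assuming $a=0$ and $\sigma_l>0$.

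Nonzero boundary values were considered by Gao, Ma and Yang \cite{GMY}, who write $a=Kc_1$. Their Theorem 1.1 states that $\Omega$ is a geodesic ball if it is star-shaped and
\begin{equation}\label{sign}
Ku\geq0\quad\text{in }\Omega.
\end{equation}
Star-shapedness may be exchanged for the bound $Ka\leq1$. This is proved for $l=0$ in \cite[Theorem 1.4]{GMY}, announced there for all $l$, and proved for $l\geq1$ by Cheng and Han \cite{CH}, who also treat sum Hessian operators. The theorems of \cite{GMY,CH} all keep \eqref{sign}, which is used both to obtain ellipticity and to apply the maximum principle to a $P$-function. We ask when it is really needed.

Our first theorem gives symmetry without \eqref{sign}. The functions $f$ and $V=f'$ and the radius $\bar r$ are recalled in Section \ref{S:pre}; for example, $V/f=\cot$ and $\bar r=\pi/2$ when $K=1$.

\begin{theorem}\label{T1}
Let $u$ solve \eqref{P}, and suppose that one of the following holds:
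\begin{itemize}
\item[(i)] $k-l\leq2$;
\item[(ii)] $\Omega$ lies in a geodesic ball of radius $R<\bar r$, and
\begin{equation}\label{thr}
Ka+c\,\frac{V(R)}{f(R)}\geq0;
\end{equation}
\item[(iii)] $(k,l)=(n,0)$ and $\overline\Omega$ is contractible.
\end{itemize}
Then $\Omega$ is a geodesic ball and $u$ is radial about its center.
\end{theorem}

\begin{remark}
Condition (ii) holds whenever $Ka\geq0$. So Theorem \ref{T1} contains Theorems 1.1 and 1.4 of \cite{GMY}, without star-shapedness or an upper bound on $Ka$. For $K<0$, condition (ii) holds for every $\Omega$ as soon as $\sqrt{-K}\,a\leq c$.
\end{remark}

The second theorem shows that the range in (i) is optimal.

\begin{theorem}\label{T2}
Let $K\neq0$, $k-l\geq3$ and $(k,l)\neq(n,0)$. If $K<0$, assume also that $(k-l,k+l)\neq(4,n)$. Then, for some $a$ and some $c>0$, problem \eqref{P} has a solution on a domain which is not a ball. The domain is diffeomorphic to the product of a ball with one or two spheres of positive dimension.
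\end{theorem}

Thus, \emph{on the hemisphere and for $(k,l)\neq(n,0)$, geodesic balls are the only domains on which \eqref{P} is solvable if and only if $k-l\leq2$}. The same equivalence holds in hyperbolic space whenever $n\neq k+l$.

The third theorem shows that \eqref{thr} cannot be weakened in general, for any radius $R$.

\begin{theorem}\label{T3}
Let $K\neq0$, $l=0$ and $0<R<\bar r$, and let $k$ be odd with $3\leq k<n$. There are annuli $\{r_i<r<R\}$ carrying radial solutions of \eqref{P}, with constants $a_i$ and $c_i$, such that $c_i$ stays in a compact subset of $(0,\infty)$ and $Ka_i+c_iV(R)/f(R)\to0^-$.
\end{theorem}

\begin{remark}
Two families are left undecided when \eqref{thr} fails. One is the Monge--Amp\`ere equation with $n\geq3$ on noncontractible domains. The other is $\sigma_{n/2+2}/\sigma_{n/2-2}$ in hyperbolic space of even dimension $n\geq6$.
\end{remark}

The proof of Theorem \ref{T1} follows Weinberger's scheme, as do \cite{GMY,GJZ,CH}, with two additions. We work on the set where $\sigma_l,\dots,\sigma_k$ have a common sign, which can be larger than G{\aa}rding's cone. We also use a second integral identity, which makes the sign of $Ku$ irrelevant.

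The domains of Theorem \ref{T2} are thin tubes. Along the core of such a tube the tangential coefficients of the linearized equation must vanish, and we locate suitable Hessians by counting zeros of hypergeometric polynomials. The cross-section is then found by the method of perturbing small geodesic balls used by Pacard and Sicbaldi \cite{PS} and Fall and Minlend \cite{FM}. Annular counterexamples for other non-elliptic equations, in the Euclidean plane, were given by G\'alvez and Mira \cite{GM}.

Section \ref{S:pre} fixes notation. Sections \ref{S:ell} and \ref{S:P} treat ellipticity and the integral identities, and Section \ref{S:T1} proves Theorem \ref{T1}. Section \ref{S:alg} contains the algebra behind Theorem \ref{T2}, which is proved in Section \ref{S:T2}. Section \ref{S:T3} proves Theorem \ref{T3}.

\section{Notation and preliminaries}\label{S:pre}

\subsection{Space forms}
Let $f$ solve $f''+Kf=0$ with $f(0)=0$ and $f'(0)=1$. Put $V=f'$ and $\Phi(r)=\int_0^rf$, so that $V=1-K\Phi$. Let $\bar r=\pi/(2\sqrt K)$ if $K>0$, and $\bar r=\infty$ otherwise. Taking for $r$ the distance from a point $x$, we obtain functions $V_x$, $\Phi_x$ on $M^n(K)$ with
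\[
\nabla^2\Phi_x=V_xg,\qquad \nabla^2V_x=-KV_xg.
\]
We omit the subscript for a fixed center chosen so that $V>0$ on $\overline\Omega$.

\begin{lemma}\label{L:mp}
Let $(\alpha^{ij})$ be continuous and positive definite on $\overline\Omega$. Suppose that $z\in C^2(\overline\Omega)$ vanishes on $\partial\Omega$ and that $\alpha^{ij}(z_{ij}+Kz\delta_{ij})\leq0$. Then $z>0$ in $\Omega$ or $z\equiv0$.
\end{lemma}

\begin{proof}
The function $w=z/V$ satisfies $\alpha^{ij}(Vw_{ij}+2V_iw_j)\leq0$. Apply the strong maximum principle.
\end{proof}

\begin{lemma}\label{L:ob}
If $u$ is nonconstant, $u=a$ on $\partial\Omega$ and $\nabla^2u+Kug=g$, then $\Omega$ is a geodesic ball and $u$ is radial about its center.
\end{lemma}

\begin{proof}
Let $x\in\Omega$ be an extremum point of $u$, and put $z=u-u(x)-(1-Ku(x))\Phi_x$. Then $\nabla^2z=-Kzg$, and $z$ and $\nabla z$ vanish at $x$. Uniqueness for linear ODEs along paths gives $z\equiv0$. Thus $u$ is a strictly monotone function of the distance from $x$, and $\partial\Omega$ lies in a single geodesic sphere about $x$. By connectedness, $\Omega$ is the ball which this sphere bounds.
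\end{proof}

\subsection{Elementary symmetric functions}
For a symmetric matrix $A$ with eigenvalues $\lambda_1,\dots,\lambda_n$, let $H_j=\sigma_j/\binom nj$. We set $\sigma_j=H_j=0$ for $j<0$ and $j>n$. G{\aa}rding's cone is $\Gamma_k=\{H_1,\dots,H_k>0\}$. The derivatives $H_j^{rs}=\partial H_j/\partial A_{rs}$ form a matrix which commutes with $A$, and (see \cite{Re})
\begin{equation}\label{tr}
\begin{gathered}
H_j^{rs}\delta_{rs}=jH_{j-1},\qquad H_j^{rs}A_{rs}=jH_j,\\
H_j^{rs}(A^2)_{rs}=nH_1H_j-(n-j)H_{j+1}.
\end{gathered}
\end{equation}
Newton's inequality $H_j^2\geq H_{j-1}H_{j+1}$ holds for all real eigenvalues \cite[Theorem 51]{HLP}. It implies $\sigma_j^2\geq\sigma_{j-1}\sigma_{j+1}$, with strict inequality if the right side is nonzero.

\subsection{Hessian operators}
We write
\[
m=k-l,\qquad F=H_k/H_l,\qquad b=\nabla^2u+Kug,
\]
so that the equation reads $F(b)=1$. We compute in orthonormal frames and sum over repeated indices. The tensor $b$ is Codazzi, that is, $\nabla_sb_{ij}=\nabla_jb_{is}$, and consequently each $H_j^{rs}(b)$ is divergence free; see \cite[Section 2.3]{GMY}.

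\section{Ellipticity of the equation}\label{S:ell}

Let $\cC$ be the open set of symmetric matrices for which $H_l,H_{l+1},\dots,H_k$ are all positive or all negative. It contains $\Gamma_k$. With $F^{ij}=\partial F/\partial A_{ij}$, define
\[
\cA=F^{ij}(A^2)_{ij}-m,\qquad \cB=F^{ij}\delta_{ij}-m.
\]

\begin{lemma}\label{L:cone}
Let $A\in\cC$ and $F(A)=1$.
\begin{itemize}
\item[(a)] $|H_j|\geq|H_l|$ for $l\leq j\leq k$. If $A\in\Gamma_k$, then $H_j\geq1$ for $0\leq j\leq k$.
\item[(b)] $(F^{ij})$ is positive definite and $F^{ij}A_{ij}=m$.
\item[(c)] $\cA\geq0$ and $\cB\geq0$. If both vanish, then $A=I$.
\end{itemize}
\end{lemma}

\begin{proof}
The ratios $\rho_j=H_j/H_{j-1}$, $l<j\leq k$, are positive and have product $1$. They are nonincreasing by Newton's inequality, so $\rho_{l+1}\geq1\geq\rho_k$ and the first part of (a) follows. If $A\in\Gamma_k$, then also $\rho_1\geq\dots\geq\rho_{l+1}\geq1$, which gives the second part.

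Fix $i$, and let $\tau_j$ be the elementary symmetric functions of the eigenvalues other than $\lambda_i$. For $l<j\leq k$,
\[
\frac{\partial}{\partial\lambda_i}\frac{\sigma_j}{\sigma_{j-1}}=\frac{\tau_{j-1}^2-\tau_j\tau_{j-2}}{\sigma_{j-1}^2}\geq0.
\]
Equality would force $\tau_{j-1}=\tau_j\tau_{j-2}=0$, and then $\sigma_j\sigma_{j-1}=\lambda_i\tau_j\tau_{j-2}=0$, which is false. So $F=\prod\rho_j$ has positive derivative in each $\lambda_i$. Together with homogeneity, this proves (b).

By \eqref{tr},
\[
m+\cA=(n-l)\frac{H_{l+1}}{H_l}-(n-k)\frac{H_{k+1}}{H_k},\qquad
m+\cB=k\frac{H_{k-1}}{H_k}-l\frac{H_{l-1}}{H_l}.
\]
Newton's inequality gives $H_{k+1}/H_k\leq\rho_k\leq1$ and $H_{l-1}/H_l\leq1/\rho_{l+1}\leq1$. Hence $\cA,\cB\geq0$. Finally, $\cA+\cB=F^{ij}((A-I)^2)_{ij}$, which vanishes only if $A=I$.
\end{proof}

\begin{lemma}\label{L:prop}
Suppose that $F(b)=1$ on $\overline\Omega$. If $b\in\cC$ at one point of $\overline\Omega$, then $b\in\cC$ everywhere. The same is true of $\Gamma_k$.
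\end{lemma}

\begin{proof}
The set of such points is open. It is closed by Lemma \ref{L:cone}(a), since $H_l(b)$ has no zero in $\overline\Omega$.
\end{proof}

\begin{lemma}\label{L:one}
Let $F(A)=1$. If $A$ has at most one negative eigenvalue, then $A\in\cC$. If $A\geq0$, then $A\in\Gamma_k$.
\end{lemma}

\begin{proof}
Let $\lambda_1,\dots,\lambda_{n-1}\geq0$ have elementary symmetric functions $\tau_j$, so that $\sigma_j=\tau_j+\lambda_n\tau_{j-1}$. Since $\sigma_k\neq0$, we have $\tau_0,\dots,\tau_{k-1}>0$. The numbers $\sigma_j/\tau_{j-1}=\lambda_n+\tau_j/\tau_{j-1}$, $1\leq j\leq k$, are nonincreasing. If $\sigma_k>0$, as is the case when $A\geq0$, then $A\in\Gamma_k$. If $\sigma_k<0$, then $\sigma_l<0$, so $l\geq1$ and $\sigma_l,\dots,\sigma_k$ are all negative.
\end{proof}

\section{$P$-function and Rellich--Poho\v{z}aev type identities}\label{S:P}

In this section the constant $c$ in \eqref{P} may have either sign, and we assume that $b\in\cC$ on $\overline\Omega$. The functions
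\[
U=a-u,\qquad Q=\tfrac12\left(c^2+Ka^2-|\nabla u|^2-Ku^2\right)
\]
vanish on $\partial\Omega$. Up to an additive constant, $2(U-Q)$ is the $P$-function of \cite{GMY}.

\begin{lemma}
We have $\nabla Q=b\nabla U$ and
\begin{align}
F^{ij}(U_{ij}+KU\delta_{ij})&=Ka(m+\cB)-m,\label{eU}\\
F^{ij}Q_{ij}&=-\cA-m(1-Ku),\label{eQ}\\
F^{ij}(Q-U)_{ij}&=-\cA-Ku\,\cB.\label{eZ}
\end{align}
\end{lemma}

\begin{proof}
Equation \eqref{eU} follows from $\nabla^2U+KUg=Kag-b$. Next, $Q_i=-b_{is}u_s$, and the Codazzi property gives
\[
Q_{ij}=-u_s\nabla_sb_{ij}-(b^2)_{ij}+Kub_{ij}.
\]
Since $F^{ij}\nabla_sb_{ij}=0$, we obtain \eqref{eQ}. Subtracting $F^{ij}U_{ij}=Ku(m+\cB)-m$ gives \eqref{eZ}.
\end{proof}

The first identity below is the Rellich--Poho\v{z}aev identity of \cite{GMY,GJZ,CH}. The second is in the spirit of the Minkowski formula of Wang and Xia \cite{WX} for capillary hypersurfaces in a ball.

\begin{lemma}
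We have
\begin{align}
\int_\Omega VH_l\,\big((m+\cB)Q-mU\big)&=0,\label{I1}\\
\int_\Omega VH_l\,\big(mQ-(m+\cA)U\big)&=0.\label{I2}
\end{align}
\end{lemma}

\begin{proof}
The tensor $S^{ij}=H_k^{ij}-H_l^{ij}=H_lF^{ij}$ is divergence free and commutes with $b$. The product $Sb$ is also divergence free, because $S^{ij}\nabla_ib_{js}=\nabla_s(H_k-H_l)=0$. Hence the symmetric tensor $T=QS-USb$ satisfies
\[
\operatorname{div}T=S(\nabla Q-b\nabla U)=0.
\]
It is continuous on $\overline\Omega$ and vanishes on $\partial\Omega$. Therefore $\int_\Omega T^{ij}\nabla_i\xi_j=0$ for every vector field $\xi\in C^1(\overline\Omega)$. For $\xi=\nabla\Phi$ we have $\nabla\xi=Vg$, which gives \eqref{I1}. For $\xi=V\nabla u-u\nabla V$ the symmetric part of $\nabla\xi$ is $Vb$, which gives \eqref{I2}.
\end{proof}

\begin{proposition}\label{Pr}
Let $u$ solve \eqref{P} with $c\neq0$. If $b\in\cC$ at one point of $\overline\Omega$, then $b=g$ in $\Omega$.
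\end{proposition}

\begin{proof}
By Lemma \ref{L:prop}, $b\in\cC$ everywhere, and $H_l$ has a fixed sign. By Lemma \ref{L:cone}(c), it is enough to show that $\cA=\cB=0$. From \eqref{eU} and Lemma \ref{L:mp},
\begin{equation}\label{dich}
U>0\text{ in }\Omega\ \text{ if }Ka\leq0,\qquad U\leq0\text{ in }\Omega\ \text{ if }Ka\geq1.
\end{equation}

\emph{Case 1: $U(x)>0$ for some $x\in\Omega$.} Then $Ka<1$. We claim that $U>0$ throughout $\Omega$. By \eqref{dich} we may assume $Ka>0$, so that $a(1-V_x)=Ka\Phi_x\geq0$. The function $(u-aV_x)/V$ is then nonnegative on $\partial\Omega$ and negative at $x$. It therefore has an interior minimum $-t$. At the minimum point, $u-aV_x+tV\geq0$ vanishes, and so $b\geq0$ there. Lemmas \ref{L:one} and \ref{L:prop} give $b\in\Gamma_k$ everywhere. By Lemma \ref{L:cone}(a),
\[
\Delta U+nKU=n(Ka-H_1)<0,
\]
and the claim follows from Lemma \ref{L:mp}.

Next, $Ku\leq1$. For $K\geq0$ this holds because $Ku\leq Ka<1$. For $K<0$, the function $Ku$ is largest at an interior minimum of $u$. There $b\geq Kug$, so $m\geq Ku(m+\cB)$ and $Ku\leq1$.

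The right side of \eqref{eQ} is now nonpositive, and it is negative near $\partial\Omega$. Hence $Q>0$ in $\Omega$. Subtracting \eqref{I2} from \eqref{I1} gives
\[
\int_\Omega VH_l\,(Q\cB+U\cA)=0,
\]
and so $\cA=\cB=0$.

\emph{Case 2: $U\leq0$ in $\Omega$.} By \eqref{dich}, $Ka>0$. We claim that $Ku>0$. For $K>0$ this holds because $u\geq a$. For $K<0$, the function $Ku$ is smallest at an interior maximum of $u$. There $b\leq Kug$, so $m\leq Ku(m+\cB)$ and $Ku>0$.

By \eqref{eZ}, $Q-U\geq0$. In \eqref{I2}, both $m(Q-U)$ and $-\cA U$ are thus nonnegative, so $Q\equiv U$. Now \eqref{eZ} gives $\cA=\cB=0$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S:T1}

It suffices to find a point at which $b\in\cC$ or $-b\in\cC$. In the first case, apply Proposition \ref{Pr} and Lemma \ref{L:ob} to $u$. In the second case $m$ is even, because $F(-b)=(-1)^m$ must be positive. Then $-u$ solves \eqref{P} with constants $-a$ and $-c$, and the same two results apply to $-u$.

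(i) If $m=1$, then $H_k=H_l\neq0$, so $b\in\cC$. If $m=2$, then $H_{k-1}^2\geq H_kH_l>0$. So $H_{k-1}\neq0$, and either $b$ or $-b$ lies in $\cC$.

For the other two cases, note that $\nabla u=c\nu$ on $\partial\Omega$. Differentiating tangentially shows that $\nu$ is an eigenvector of $b$. The remaining eigenvalues are $c\kappa_i+Ka$, where $\kappa_1,\dots,\kappa_{n-1}$ are the principal curvatures of $\partial\Omega$.

(ii) Take a point of $\partial\Omega$ farthest from the center of the given ball. Since $V/f$ is decreasing, $\kappa_i\geq V(R)/f(R)$ at this point. By \eqref{thr}, $b$ has at most one negative eigenvalue there, and Lemma \ref{L:one} gives $b\in\cC$.

(iii) Here $\det b=1$, so the signature of $b$ is constant. If $b$ is definite, we are done. Otherwise the positive and negative eigenspaces of $b$ form two continuous orthogonal bundles of positive rank over $\overline\Omega$. Both are trivial, since $\overline\Omega$ is contractible. The boundary is connected by Lefschetz duality, so $\nu$ is a section of one of the two bundles. A nowhere vanishing section of the other is a vector field on $\overline\Omega$ tangent to $\partial\Omega$. The Poincar\'e--Hopf theorem then gives $\chi(\overline\Omega)=0$, a contradiction. \qed

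\section{Critical points of the quotient}\label{S:alg}

For integers $p,q\geq1$ with $p+q=n$, define
\[
h_j(t)=H_j(\underbrace{t,\dots,t}_{q},\underbrace{1,\dots,1}_{p})=\binom nj^{-1}\sum_i\binom qi\binom p{j-i}t^i,\qquad \varphi=\frac{h_k}{h_l}.
\]
We regard $\varphi$ as a rational function, with common factors cancelled. The polynomial $h_j$ has degree $\min(j,q)$ and vanishes at $0$ to order $\max(j-p,0)$. Comparing coefficients gives
\begin{equation}\label{ode}
t(1-t)h_j''+\big(p-j+1+(q+j-1)t\big)h_j'-qjh_j=0.
\end{equation}

The nonzero roots of $h_j$ are negative and simple. Indeed, $h_j(t)$ is a positive multiple of the $(n-j)$-th derivative of $(z+t)^q(z+1)^p$ at $z=0$. By the Gauss--Lucas theorem it can vanish only if $0$ lies on the segment from $-t$ to $-1$, that is, only if $t\leq0$. Simplicity then follows from \eqref{ode}.

\begin{lemma}\label{L:ext}
Let $m\geq3$, $(k,l)\neq(n,0)$ and $(m,k+l)\neq(4,n)$. Then there are $p,q$ and $t_0<0$ such that $h_l(t_0)\neq0$, $\varphi(t_0)>0$, and $\varphi'$ changes sign at $t_0$.
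\end{lemma}

\begin{proof}
At a common negative root of $h_k$ and $h_l$, equation \eqref{ode} gives
\[
\frac{\varphi'}{\varphi}=\frac12\left(\frac{h_k''}{h_k'}-\frac{h_l''}{h_l'}\right)=\frac m{2t}\neq0.
\]
It is therefore enough to find $p,q$ for which $\varphi$ has a positive strict local extremum in $(-\infty,0)$.

Let $e$ be the order of vanishing of $\varphi$ at $0$. For $t<0$ put
\[
s(t)=e+\#\{\text{roots of }h_k\text{ in }(t,0)\}-\#\{\text{roots of }h_l\text{ in }(t,0)\}.
\]
Away from its zeros and poles, $\varphi$ has sign $(-1)^{s}$. As $t$ decreases, $s$ rises by one at each zero of $\varphi$ and falls by one at each pole. Hence the required extremum exists in each of the following situations:
\begin{itemize}
\item[($\ast$)] an even integer lies strictly between two values of $s$;
\item[($\ast\ast$)] $e=2$ and $s$ takes the value $3$.
\end{itemize}
Indeed, in both situations $\varphi$ is positive on an interval bounded by two zeros or by two poles. In ($\ast\ast$), one of the zeros may be $t=0$.

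\emph{Case 1: $k+l<n$.} Take $p=k-2$, so that $q\geq l+3$ and $e=2$. Then $h_k$ has $\min(k,q)-2\geq l+1$ negative roots, while $h_l$ has $l$. So ($\ast\ast$) holds.

\emph{Case 2: $k+l>n$.} We have $h_j(t)=t^qh_{n-j}(1/t)$. Thus $1/\varphi(1/t)$ is the quotient belonging to the pair $(n-l,n-k)$, which is covered by Case 1.

In the remaining cases $k+l=n$ and $l\geq1$. Then
\begin{equation}\label{rec}
h_k(t)=t^qh_l(1/t),\qquad \varphi(t)\varphi(1/t)=1.
\end{equation}

\emph{Case 3: $m\geq5$.} Take $p=k-2$ and $q=l+2<p$, so that $e=2$. The moduli of the $l$ roots of $h_l$ have product $\binom pl/\binom ql>1$. The negative roots of $h_k$ are their reciprocals. Order both sets by increasing modulus. For some $i$, the $i$-th root of $h_k$ is closer to $0$ than the $i$-th root of $h_l$. Just to the left of it $s\geq3$, so ($\ast\ast$) holds.

\emph{Case 4: $m=3$.} Take $p=l$ and $q=l+3$, so that $e=3$. Put $r=\lfloor l/2\rfloor$, $X=\binom lr$ and $Y=\binom l{r-1}$. The number $\binom nlh_l(-1)$ is the coefficient of $x^l$ in $(1-x)^3(1-x^2)^l$. It equals $(-1)^{r+1}(3Y-X)$ for even $l$ and $(-1)^{r+1}(3X-Y)$ for odd $l$. In both cases its sign is $(-1)^{r+1}$. So the number $j$ of roots of $h_l$ in $(-1,0)$ has the parity of $r+1$, and by \eqref{rec}
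\[
s(-1)=3+l-2j\equiv1+l-2r\pmod4.
\]
Since $s=3$ near $0$, situation ($\ast$) occurs unless $l$ is odd, $s(-1)=2$, and $s\geq2$ everywhere.

In that event the interval of positivity of $\varphi$ containing $-1$ has a pole as its right endpoint. By \eqref{rec}, its left endpoint is a zero. So it suffices to show that $\varphi'(-1)<0$. The number $\binom nlh_l'(-1)$ is $q$ times the coefficient of $x^{2r}$ in $(1-x)^2(1-x^2)^l$, namely $(-1)^rq(X-Y)$. Using \eqref{rec} once more,
\[
\frac{\varphi'(-1)}{\varphi(-1)}=-q-2\,\frac{h_l'(-1)}{h_l(-1)}=-q\,\frac{X+Y}{3X-Y}<0.\qedhere
\]
\end{proof}

In the case $(m,k+l)=(4,n)$ we shall use an inflection point instead.

\begin{lemma}\label{L:infl}
Let $n=2d\geq6$, $k=d+2$, $l=d-2$, $q=d+1$ and $p=d-1$. Then there is $t_0<0$ with $h_l(t_0)\neq0$, $\varphi(t_0)>0$, $\varphi'(t_0)=\varphi''(t_0)=0$ and $\varphi'''(t_0)\neq0$.
\end{lemma}

\begin{proof}
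Let $\hat h_j$ be the polynomials belonging to $p=q=d$, and put $\eta=\hat h_l$. Comparing coefficients gives $\hat h_k=t^2\eta$. Since $H_j$ is homogeneous and affine in each variable,
\begin{equation}\label{hat}
h_j-\hat h_j=\frac{t-1}q\,h_j'=\frac{t-1}d\,\big(j\hat h_j-t\hat h_j'\big).
\end{equation}
The last expression yields $h_k-t^2h_l=\frac2d(t-1)t^2\eta$. The middle one yields
\[
(t-1)(h_k'h_l-h_kh_l')=q\eta\,(h_k-t^2h_l).
\]
Hence $\varphi'=\frac{2q}d\,t^2\eta^2/h_l^2$. As $l\geq1$, the polynomial $\eta$ has a simple root $t_0<0$. There \eqref{hat} gives $h_l=t_0(1-t_0)\eta'/d\neq0$, and $\varphi(t_0)=t_0^2>0$. The formula for $\varphi'$ shows that it has an exact double zero at $t_0$.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S:T2}

Replacing $g$ by $|K|g$ and $u$ by $|K|u$, we may assume $K=\pm1$. Take $p,q,t_0$ from Lemma \ref{L:ext} or Lemma \ref{L:infl}. On matrices with eigenvalues $\mu>0$ and $\lambda$, of multiplicities $p$ and $q$, the operator $F$ equals
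\[
\bar F(\lambda,\mu)=\mu^m\varphi(\lambda/\mu).
\]
Put $\mu_0=\varphi(t_0)^{-1/m}>0$ and $\lambda_0=t_0\mu_0<0$. At $(\lambda_0,\mu_0)$ we have $H_l\neq0$, $\bar F=1$ and $\bar F_\mu=m/\mu_0>0$.

\subsection{Invariant functions}
Realize the hemisphere or the hyperbolic space as
\[
\{(x_0,x)\in\R\times\R^n:\ x_0^2+K|x|^2=1,\ x_0>0\},\qquad g=K\,dx_0^2+|dx|^2.
\]
Write $q=q_1+\dots+q_J$ with $q_\alpha\geq1$ and $J\leq p$. We shall only need $J=1$ and $J=2$. Use polar coordinates
\[
x=(z_1\xi_1,\dots,z_J\xi_J,z_{J+1},\dots,z_p),\qquad \xi_\alpha\in\mathbb S^{q_\alpha}.
\]
Then $z$ ranges over the part $\Sigma=\{z_1,\dots,z_J>0\}$ of the $p$-dimensional model, and $g=g_\Sigma+\sum_\alpha z_\alpha^2g_{\mathbb S^{q_\alpha}}$. On $\Sigma$,
\begin{equation}\label{z}
\nabla^2z_\alpha=-Kz_\alpha g_\Sigma,\qquad \langle\nabla z_\alpha,\nabla z_{\alpha'}\rangle=\delta_{\alpha\alpha'}-Kz_\alpha z_{\alpha'}.
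\end{equation}
If $u$ depends only on $z$, then $b$ is the direct sum of $b_\Sigma=\nabla_\Sigma^2u+Kug_\Sigma$ and scalar blocks of size $q_\alpha$ with eigenvalues
\[
\Lambda_\alpha[u]=\langle\nabla u,\nabla\log z_\alpha\rangle+Ku.
\]
So it is enough to solve the reduced problem on a topological ball $D\Subset\Sigma$, and to take $\Omega=D\times\prod_\alpha\mathbb S^{q_\alpha}$.

Let $\theta=(\lambda,\mu,o)$ be a parameter near $\theta_0=(\lambda_0,\mu_0,o_0)$, where $o_0\in\Sigma$ will be chosen later. Put $\gamma=\mu-\lambda>0$ and $\omega_\alpha=\nabla\log z_\alpha(o)$. The vectors $\omega_\alpha$ are linearly independent. Our approximate solution is $u_0=\lambda/K+\gamma\Phi_o$. By \eqref{z}, the function $\langle\nabla V_o,\nabla z_\alpha\rangle+KV_oz_\alpha$ is constant, equal to $Kz_\alpha(o)$. It follows that
\[
b_\Sigma[u_0]=\mu g_\Sigma,\qquad \Lambda_\alpha[u_0]=\mu-\gamma\,z_\alpha(o)/z_\alpha.
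\]
Identify $T_o\Sigma$ with $\R^p$ by a smooth orthonormal frame, and let $B\subset\R^p$ be the unit ball. At the point $\exp_o(\eps y)$, $y\in\overline B$,
\begin{equation}\label{Lam}
\Lambda_\alpha[u_0]=\lambda+\eps\gamma\,\omega_\alpha\cdot y+O(\eps^2).
\end{equation}
Let $E(y)$ be the value of $F(b[u_0])-1$ at this point. For a function $h$ on $B$, define the vector $\Pi h=\int_Byh\big/\int_By_1^2$.

\subsection{Reduction to finitely many equations}

\begin{lemma}\label{L:LS}
Near $(0,\theta_0)$ there is a smooth map $(\eps,\theta)\mapsto\beta\in\operatorname{span}(\omega_1,\dots,\omega_J)$ such that
\begin{equation}\label{beta}
\beta=\Pi E+O\big(|\eps|\,\|E\|+\|E\|^2\big),\qquad \|E\|=\|E\|_{C^{1,1/2}(\overline B)},
\end{equation}
with the following property. If $\eps>0$ and $\beta=0$, then \eqref{P} has a solution, with $c=\gamma f(\eps)$, on a domain diffeomorphic to $B\times\prod_\alpha\mathbb S^{q_\alpha}$.
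\end{lemma}

\begin{proof}
For small $\psi\in C^{3,1/2}(\overline B)$, let $\Psi(y)=(1-\psi(y))y$ and $D=\exp_o(\eps\Psi(B))$. Define $u$ on $\overline D$ by
\[
u\big(\exp_o(\eps\Psi(y))\big)=u_0\big(\exp_o(\eps y)\big)+\eps^2\gamma(1-|y|^2)\psi(y).
\]
Then $u$ is constant on $\partial D$. Pulling back to $B$ and $\partial B$, set
\[
\cN(\eps,\theta,\psi)=\left(F(b[u])-1,\ \frac{|\nabla u|^2-\gamma^2f(\eps)^2}{2\gamma^2\eps^2}\right)\in C^{1,1/2}(\overline B)\times C^{2,1/2}(\partial B).
\]
We have $\cN(\eps,\theta,0)=(E,0)$.

In the coordinates $y\mapsto\exp_o(\eps y)$, put $g_\eps=\eps^{-2}g_\Sigma$ and $v=\eps^{-2}(u-\lambda/K)$. The eigenvalues of $b_\Sigma$ are those of $\nabla^2_{g_\eps}v+(\lambda+K\eps^2v)g_\eps$ with respect to $g_\eps$, and
\[
\Lambda_\alpha=\lambda+K\eps^2v+\langle\nabla v,\nabla\log z_\alpha\rangle_{g_\eps}.
\]
Hence $\cN$ extends smoothly across $\eps=0$. At $\eps=0$ the metric is Euclidean, $\Lambda_\alpha=\lambda$, and
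\[
v(\Psi(y))=\gamma\big(|y|^2/2+(1-|y|^2)\psi(y)\big).
\]
The first variation of $v$ at a fixed point is $\gamma\psi$. That of $(Dv)\circ\Psi$ is $\gamma(D\psi-\psi y)$. Therefore
\begin{equation}\label{lin}
\cN(\eps,\theta,\psi)=(E,0)+(\kappa\Delta\psi,\ \psi_r-\psi)+O\big(|\eps|\,\|\psi\|+\|\psi\|^2\big),
\end{equation}
where $\kappa=\gamma\bar F_\mu(\lambda,\mu)/p>0$ and $\|\psi\|$ is the $C^{3,1/2}$ norm.

By Schauder theory, the Robin operator in \eqref{lin} is Fredholm of index zero. Expansion in spherical harmonics shows that its kernel consists of the linear functions. Moreover, Green's formula gives
\begin{equation}\label{green}
\int_By\,\Delta\psi=\int_{\partial B}y\,(\psi_r-\psi).
\end{equation}
So $(\psi,\beta)\mapsto(\kappa\Delta\psi-\beta\cdot y,\ \psi_r-\psi)$ is injective on $\{\Pi\psi=0\}\times\R^p$, and hence is an isomorphism onto the target space. The implicit function theorem now gives a unique small solution $(\psi,\beta)$ of
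\[
\cN(\eps,\theta,\psi)=(\beta\cdot y,0),\qquad\Pi\psi=0.
\]
It depends smoothly on $(\eps,\theta)$, and \eqref{lin} gives $\|\psi\|+|\beta|\leq C\|E\|$. Then \eqref{lin} and \eqref{green} give \eqref{beta}.

An isometry of the $p$-dimensional space form which fixes $o$ and all $\omega_\alpha$ preserves $z_1,\dots,z_J$, because by \eqref{z} these functions are determined by their $1$-jets at $o$. By uniqueness, it fixes $\beta$. Thus $\beta\in\operatorname{span}(\omega_1,\dots,\omega_J)$.

Finally, suppose that $\eps>0$ and $\beta=0$. Then $F(b)=1$ on $\overline D$ and $|\nabla u|=\gamma f(\eps)$ on $\partial D$. Since $\eps$ and $\psi$ are small, $H_l(b)\neq0$ and $u_\nu>0$.
\end{proof}

\subsection{The case $(m,k+l)\neq(4,n)$}
Take $J=1$ and any $o=o_0\in\Sigma$. For $t$ near $t_0$, let $\mu=\varphi(t)^{-1/m}$ and $\lambda=t\mu$, so that $\bar F(\lambda,\mu)=1$. By \eqref{Lam} and \eqref{beta},
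\[
\beta=\eps\big(\gamma\mu^{m-1}\varphi'(t)+O(\eps)\big)\,\omega_1,
\]
uniformly in $t$. By Lemma \ref{L:ext}, $\varphi'$ has opposite signs at two points on either side of $t_0$, as close to it as we wish. For every small $\eps>0$, the intermediate value theorem gives a $t$ between them with $\beta=0$.

\subsection{The case $(m,k+l)=(4,n)$}
Now $K=1$, $q\geq4$ and $p\geq2$. Take $J=2$, $q_1=2$, $q_2=q-2$ and $(\lambda,\mu)=(\lambda_0,\mu_0)$. The free parameter is $o=(z_1,z_2,0,\dots,0)$.

The polynomial $(H_k-H_l)(\lambda_0+\delta_1,\dots,\lambda_0+\delta_q,\mu_0,\dots,\mu_0)$ is symmetric in $\delta$ and affine in each $\delta_i$. It is therefore a linear combination of the $\sigma_j(\delta)$. By Lemma \ref{L:infl}, its restriction to the diagonal vanishes at $0$ to order exactly three. So the first term of the combination is a nonzero multiple of $\sigma_3(\delta)$. By \eqref{Lam},
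\[
E=C_1\eps^3\,\sigma_3(\omega_1\cdot y,\ \omega_1\cdot y,\ \omega_2\cdot y,\dots,\omega_2\cdot y)+O(\eps^4),\qquad C_1\neq0.
\]
To compute $\Pi E$, we use $\int_Byh=\frac12\int_B(1-|y|^2)Dh$. We also use that the integral of $(\omega\cdot y)(\omega'\cdot y)$ against $1-|y|^2$ is a fixed positive multiple of $\omega\cdot\omega'$. With \eqref{beta}, this gives
\[
\beta=C_2\eps^3\big(q_1e_1\omega_1+q_2e_2\omega_2+O(\eps)\big),\qquad C_2\neq0.
\]
Here $e_\alpha$ is the sum of the inner products of all pairs in the list $\omega_1,\omega_1,\omega_2,\dots,\omega_2$, after one copy of $\omega_\alpha$ has been deleted. By \eqref{z}, $\omega_\alpha\cdot\omega_{\alpha'}=\delta_{\alpha\alpha'}z_\alpha^{-2}-1$. Hence
\[
e_1=\binom{q-2}2z_2^{-2}-\binom{q-1}2,\qquad
e_2=z_1^{-2}+\binom{q-3}2z_2^{-2}-\binom{q-1}2.
\]
The map $(z_1,z_2)\mapsto(e_1,e_2)$ has a nondegenerate zero at
\[
z_1^2=\frac1{q-1},\qquad z_2^2=\frac{q-3}{q-1}.
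\]
Since $z_1^2+z_2^2<1$, this point lies in $\Sigma$, and we take it as $o_0$. The map $\beta/\eps^3$ is smooth and takes values in $\operatorname{span}(\omega_1,\omega_2)$. So the implicit function theorem gives, for every small $\eps>0$, a point $o$ with $\beta=0$.

In both cases Lemma \ref{L:LS} provides the required solution. The domain is not contractible, so it is not a ball. \qed

\section{Proof of Theorem \ref{T3}}\label{S:T3}

Put $\zeta=V/f$. For a radial function $u$, the tensor $b$ has the eigenvalue $\lambda=\zeta u'+Ku$ with multiplicity $n-1$, and the radial eigenvalue $u''+Ku=\lambda+\lambda'/\zeta$. Hence
\[
H_k(b)=\frac{(f^n\lambda^k)'}{(f^n)'}.
\]
For $C\geq C_0:=f(R)^n$, define
\[
\lambda(r)=-\big(Cf(r)^{-n}-1\big)^{1/k},\qquad 0<r\leq R.
\]
This function is increasing, and it is smooth if $C>C_0$. Since $k$ is odd, $f^n\lambda^k=f^n-C$.

Given $\rho\in(0,R)$, define $a$ and $c$ by
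\begin{equation}\label{ac}
\lambda(R)=Ka+c\zeta(R),\qquad \lambda(\rho)=Ka-c\zeta(\rho).
\end{equation}
Then $c>0$. Let $u$ solve $\zeta u'+Ku=\lambda$ with $u(\rho)=a$. Then $u'(\rho)=-c$, and $H_k(b)=1$ if $C>C_0$. Since $((u-a)/V)'=(\lambda-Ka)f/V^2$, we have $u(R)=a$ exactly when
\[
I(\rho,C):=\int_\rho^R(\lambda-Ka)\frac f{V^2}\,dr=0.
\]
In that case \eqref{ac} gives $u'(R)=c$, so for $C>C_0$ the function $u$ solves \eqref{P} on $\{\rho<r<R\}$.

The function $I$ is continuous, and we examine it at $C=C_0$. There $\lambda(R)=0$ and
\[
Ka=\frac{\zeta(R)}{\zeta(R)+\zeta(\rho)}\,\lambda(\rho).
\]
Below, $C_1,C_2,C_3$ denote positive constants. Near $R$ we have $\lambda(r)\sim-C_1(R-r)^{1/k}$, and $Ka\sim\lambda(\rho)/2$ as $\rho\to R$. Therefore
\[
I(\rho,C_0)\sim C_2\left(\frac12-\frac k{k+1}\right)(R-\rho)^{1+1/k}<0\qquad\text{as }\rho\to R.
\]
As $\rho\to0$, we have $-Ka\sim C_3\rho^{1-n/k}$, which tends to infinity because $k<n$. On the other hand,
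\[
\int_\rho^R|\lambda|\frac f{V^2}\,dr=O\left(\int_\rho^Rr^{1-n/k}\,dr\right)=o\big(\rho^{1-n/k}\big).
\]
So $I(\rho,C_0)>0$ for small $\rho$.

Fix $0<\rho_1<\rho_2<R$ with $I(\rho_1,C_0)>0>I(\rho_2,C_0)$. For each $C$ slightly larger than $C_0$, there is $\rho\in(\rho_1,\rho_2)$ with $I(\rho,C)=0$. Let $C\downarrow C_0$. By \eqref{ac}, $c$ stays in a compact subset of $(0,\infty)$, while $Ka+c\zeta(R)=\lambda(R)\to0^-$. \qed

\begin{thebibliography}{99}

\bibitem{BNST} B. Brandolini, C. Nitsch, P. Salani and C. Trombetti, \emph{Serrin-type overdetermined problems: an alternative proof}, Arch. Ration. Mech. Anal. \textbf{190} (2008), 267--280.

\bibitem{CH} C. Cheng and Y. Han, \emph{Overdetermined problems for sum Hessian equations in the space forms}, arXiv:2610.05631.

\bibitem{CV} G. Ciraolo and L. Vezzoni, \emph{On Serrin's overdetermined problem in space forms}, Manuscripta Math. \textbf{159} (2019), 445--452.

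\bibitem{FM} M. M. Fall and I. A. Minlend, \emph{Serrin's over-determined problem on Riemannian manifolds}, arXiv:1406.0065.

\bibitem{GM} J. A. G\'alvez and P. Mira, \emph{Serrin's overdetermined problem for fully nonlinear non-elliptic equations}, arXiv:1902.01744.

\bibitem{GMY} S. Gao, H. Ma and M. Yang, \emph{Overdetermined problems for fully nonlinear equations with constant Dirichlet boundary conditions in space forms}, arXiv:2209.07779.

\bibitem{GJY} Z. Gao, X. Jia and J. Yan, \emph{Serrin-type overdetermined problems in $\mathbb H^n$}, arXiv:2201.04323.

\bibitem{GJZ} Z. Gao, X. Jia and D. Zhang, \emph{Serrin-type overdetermined problems for Hessian quotient equations}, arXiv:2209.06268.

\bibitem{HLP} G. H. Hardy, J. E. Littlewood and G. P\'olya, \emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem{KP} S. Kumaresan and J. Prajapat, \emph{Serrin's result for hyperbolic space and sphere}, Duke Math. J. \textbf{91} (1998), 17--28.

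\bibitem{Mo} R. Molzon, \emph{Symmetry and overdetermined boundary value problems}, Forum Math. \textbf{3} (1991), 143--156.

\bibitem{PS} F. Pacard and P. Sicbaldi, \emph{Extremal domains for the first eigenvalue of the Laplace--Beltrami operator}, Ann. Inst. Fourier \textbf{59} (2009), 515--542.

\bibitem{QX} G. Qiu and C. Xia, \emph{Overdetermined boundary value problems in $\mathbb S^n$}, J. Math. Study \textbf{50} (2017), 165--173.

\bibitem{Re} R. C. Reilly, \emph{On the Hessian of a function and the curvatures of its graph}, Michigan Math. J. \textbf{20} (1973), 373--383.

\bibitem{Se} J. Serrin, \emph{A symmetry problem in potential theory}, Arch. Ration. Mech. Anal. \textbf{43} (1971), 304--318.

\bibitem{WX} G. Wang and C. Xia, \emph{Uniqueness of stable capillary hypersurfaces in a ball}, Math. Ann. \textbf{374} (2019), 1845--1882.

\bibitem{We} H. F. Weinberger, \emph{Remark on the preceding paper of Serrin}, Arch. Ration. Mech. Anal. \textbf{43} (1971), 319--320.

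\end{thebibliography}

\end{document}
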